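\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Short Proof that Solving the Rubik's Cube Optimally\\ is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Demaine, Eisenstat, and Rudoy that optimally solving the $s\times s\times s$ Rubik's Cube, or the $s\times s\times 1$ Rubik's Square, is NP-complete. One reduction from Hamiltonian Path in general graphs handles both puzzles at once. It covers both slice metrics for the Cube, and both goals: restoring the colors and restoring every sticker. The proof needs no classification of the moves in a short solution, and the only outside result it uses is the NP-completeness of Hamiltonian Path.
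\end{abstract}

\section{Introduction}

A Rubik's Cube of side $s$ is solved by rotating one slice at a time. Its flat relative, the Rubik's Square, is solved by flipping one row or column at a time. Demaine, Demaine, Eisenstat, Lubiw, and Winslow~\cite{algorithms} showed that both puzzles need $\Theta(s^2/\log s)$ moves in the worst case, and that finding a shortest solution of the Square is NP-hard when some cubies may be ignored. Demaine, Eisenstat, and Rudoy~\cite{der} then settled the complexity of the puzzles themselves. Deciding whether $k$ moves suffice is NP-complete for the Square, and for the Cube under two move metrics, whether the goal is to restore the colors or the position of every sticker.

This paper gives a simpler proof of their theorem, for all six problems. The original proof, the only one we know of, passes through two promise versions of Hamiltonicity and treats the two puzzles separately. For the Cube, it works out the coloring of all six faces. It then narrows down a short solution in five steps, until face moves and repeated moves of a vertex's slice have been ruled out. Two ideas let us rule out neither. First, we represent each vertex by many identical slices. One of them must be moved exactly once, and we ignore the others. Second, we give each edge an on/off state, read at positions that rotate along with the faces, so that face moves have no effect on it.

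Several ingredients are borrowed. From~\cite{der} we take the form of the scramble, a product of commuting conjugates that partly cancel when ordered along a Hamiltonian path. From there we also take the use of an index that the solution never touches and the attention to slices moved only once. The decomposition into clusters comes from~\cite{algorithms}. Our final count is that of Kou's reduction from Hamiltonian Path to consecutive block minimization~\cite{kou}.

Section~\ref{sec:problems} defines the problems and places them in NP. Section~\ref{sec:ham} states the problem we reduce from. Section~\ref{sec:hard} proves NP-hardness, and Section~\ref{sec:future} lists two open questions.

\section{Rubik's Cube and Rubik's Square problems}
\label{sec:problems}

\subsection{The puzzles}

The \emph{Cube} is an $s\times s\times s$ array of unit \emph{cubies}, and the \emph{Square} is an $s\times s\times 1$ array. Each exposed cubie face carries a sticker. In the configuration $C_0$, each of the six faces of the puzzle has its own color. A \emph{slice} is a layer of the Cube, or a row or column of the Square.

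A move of the Square flips one slice by $180^\circ$, exchanging its two ends and exchanging its top and bottom. A move of the Cube rotates one slice within its plane, by any multiple of $90^\circ$ in the Slice Turn Metric (STM), and by $\pm90^\circ$ in the Slice Quarter Turn Metric (SQTM). The moves generate a group $R$ of permutations of the sticker positions, which we compose from right to left. For each of the three move models we have two problems.

\begin{problem}
\textbf{Rubik's Square} and \textbf{STM/SQTM Rubik's Cube}: given a configuration and a number $k$, can at most $k$ moves make every face monochromatic?
\end{problem}

\begin{problem}
\textbf{Group Rubik's Square} and \textbf{Group STM/SQTM Rubik's Cube}: given $t\in R$ and a number $k$, is $t^{-1}$ a product of at most $k$ moves?
\end{problem}

By a \emph{basic move} we mean an SQTM move of the Cube or any move of the Square. An unqualified \emph{move} of the Cube is an STM move.

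\subsection{Notation}

Let $h=\lfloor s/2\rfloor$. As in~\cite{der}, cubie coordinates run from $-h$ to $h$, skipping $0$ when $s$ is even. Cubies of the Square have only $x$ and $y$ coordinates. The \emph{top} face is the $+z$ face. The cubies of a slice share one coordinate, whose absolute value is the \emph{index} of the slice and of its moves. Index $h$ is \emph{outer}, and the others are \emph{inner}. The \emph{indices of a sticker} are the absolute values of the coordinates of its cubie.

Let $d=4$ for the Cube and $d=2$ for the Square. Let $\xi$ and $\eta$ be rotations by $360^\circ/d$ about the $x$ and $y$ axes. They generate a group $\Gamma$ of rotations of the whole puzzle, of order $24$ for the Cube and $4$ for the Square. We write $x_i$ for the basic move that applies $\xi$ to the slice $x=i$, and $y_j$ for the one that applies $\eta$ to the slice $y=j$.

Every move applies an element of $\Gamma$ to its slice, and these elements only permute and negate coordinates. Hence:
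\begin{quote}
$(*)$\quad A sticker keeps its indices forever, at most two of them are inner, and it can be displaced only by a move having one of these indices.
\end{quote}
The \emph{support} $\supp g$ of a permutation $g$ is the set of points it displaces. Note that $\supp(f^{-1}gf)=f^{-1}\supp g$.

\subsection{Membership in NP}

By the next lemma, a ``yes'' instance of any of the six problems has a solution with at most $\min(k,O(s^2))$ moves, which serves as a certificate. In~\cite{der}, membership is deduced from the sharper bound of~\cite{algorithms}. We include a proof that applies directly to distinguishable stickers. It plays no part in the hardness argument.

\begin{lemma}
\label{lem:diameter}
Every element of $R$ is a product of $O(s^2)$ basic moves.
\end{lemma}

\begin{proof}
Assume $s\ge5$. For distinct inner indices $p$ and $q$, let $R_{pq}$ be generated by the moves of index $p$, $q$, or $h$. This group is generated by at most $18$ basic moves, and its orbits have at most $24$ points. There are only boundedly many ways for $18$ generators to act on such an orbit, and an element is determined by its action on one orbit of each kind. So $R_{pq}$ has bounded order, and each of its elements is a product of $O(1)$ basic moves.

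Let $D_{pq}$ consist of the elements of $R_{pq}$ that displace only stickers having both indices $p$ and $q$. By $(*)$, it is normalized by $R_{pq}$ and commutes with every move of any other inner index. It is therefore normal in $R$. Let $O$ be generated by the outer moves, and $N_p$ by the $O$-conjugates of the index-$p$ moves. Elements of $N_p$ displace only stickers with index $p$, so $[N_p,N_q]\subseteq D_{pq}$. Thus, modulo the product of the $D_{pq}$, the groups $N_p$ commute with one another. They are also normalized by $O$, and together with $O$ they generate $R$. Hence $R=O\cdot\prod_pN_p\cdot\prod_{p<q}D_{pq}$, and each of these $O(s^2)$ factors lies in some $R_{pq}$.
\end{proof}

\section{Hamiltonicity}
\label{sec:ham}

The following problem is NP-complete~\cite[problem GT39]{gj}.

\begin{problem}
\textbf{Hamiltonian Path}: given a simple undirected graph $G$, can its vertices be ordered so that every two consecutive vertices are adjacent?
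\end{problem}

We may assume that $G$ is connected, since otherwise the answer is ``no''.

\section{(Group) Rubik's Square and (Group) STM/SQTM Rubik's Cube are NP-complete}
\label{sec:hard}

Everything in this section applies to both puzzles.

\subsection{Reduction}

Let $G$ have $n$ vertices and $m\ge n-1$ edges. Set
\[
K=4m-2(n-1)\qquad\text{and}\qquad k=n(K+1)+K.
\]
Choose $s$ so that the inner indices $1,\dots,h-1$ can be divided into
\begin{itemize}
\item one \emph{edge index} for each edge, which we identify with that edge;
\item a set $J_v$ of $K+1$ \emph{vertex indices} for each vertex $v$; and
\item $k+2$ \emph{spare indices}.
\end{itemize}
Define
\[
a_v=\prod_{\text{edges $i$ at $v$}}x_i,\qquad
c_v=\prod_{j\in J_v}y_j,\qquad
b_v=a_v^{-1}c_va_v,\qquad
t=\prod_v b_v,
\]
where the last product is taken in any fixed order. The reduction outputs $(t,k)$ for the Group problems and $(t(C_0),k)$ for the others. Since $s=O(nm)$, it runs in polynomial time.

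\subsection{Intuition}

Think of $x_i$ as switching edge $i$ on, and of $x_i^{-1}$ as switching it off. To undo $b_v$, we switch on the edges at $v$, turn back the slices of $v$, and switch the edges off again. The vertices can be handled in any order, at a cost of four moves per edge. An edge whose endpoints are handled consecutively can stay on between them, which saves two moves. The allowance $K$ demands $n-1$ such savings.

A solver need not behave in this way. For instance, turning a face of the Cube changes its rows into columns. The work in the converse direction is to define ``on'' and ``off'' for an arbitrary solution.

\subsection{Hamiltonian Path solution $\to$ puzzle solution}

\begin{lemma}
\label{lem:commute}
Any two of the $b_v$ commute.
\end{lemma}

\begin{proof}
By $(*)$, it suffices to check this on the set of stickers with given indices. If none of these is an edge index, each $b_v$ acts there as $c_v$, and the $c_v$ commute because they rotate parallel slices. Otherwise, at most one of them is a vertex index. Then all but at most one of the $c_v$ act trivially there, and so do the corresponding $b_v$.
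\end{proof}

\begin{theorem}
\label{thm:forward}
If $G$ has a Hamiltonian path, then $t^{-1}$ is a product of $k$ basic moves.
\end{theorem}

\begin{proof}
Let $v_1,\dots,v_n$ be the path. By Lemma~\ref{lem:commute}, $t=b_{v_1}\cdots b_{v_n}$, which is a word of $n(K+1)+4m$ basic moves. The $x_i$ commute, so in each of the $n-1$ factors $a_{v_p}a_{v_{p+1}}^{-1}$ the two moves for the edge $v_pv_{p+1}$ cancel. This leaves $k$ basic moves. Now invert the word.
\end{proof}

\subsection{Effect of $t$ on clusters}

Let $i$ and $j$ be distinct positive inner indices. The \emph{cluster} $(i,j)$ is the $\Gamma$-orbit of the sticker position on the top face with $x=i$ and $y=j$. Only the identity of $\Gamma$ fixes this position, so we can give its image under $\gamma\in\Gamma$ the \emph{label} $\gamma$. All clusters then have the same labels, and label $\gamma$ lies on the face $\gamma(\text{top})$ in each of them. Labels on the top face are \emph{top labels}.

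Let $H$ be the group of permutations of the labels that keep every label on its face. For $g\in R$, let $g[i,j]$ be the permutation that $g$ induces on the labels of cluster $(i,j)$.

\begin{lemma}
\label{lem:labels}
Let $\mu$ be a move.
\begin{enumerate}
\item[(a)] If $\mu$ is outer, then $\mu[i,j]$ lies in $H$ and depends on neither $i$ nor $j$.
\item[(b)] If $\mu$ has index $i$, then $\mu[i,j]$ does not depend on $j$.
\item[(c)] If $\mu$ has index $j$, then $\mu[i,j]$ does not depend on $i$, and it displaces at most $d$ labels.
\item[(d)] If $\mu$ has any other index, then $\mu[i,j]=1$.
\end{enumerate}
Moreover, $x_i[i,j]$ is the cycle $X=(1\ \xi\ \cdots\ \xi^{d-1})$, and $y_j[i,j]$ is the cycle $Y=(1\ \eta\ \cdots\ \eta^{d-1})$.
\end{lemma}

\begin{proof}
Let $e_1,e_2,e_3$ be the coordinate unit vectors. The cubie at label $\gamma$ has coordinates $i\,\gamma e_1+j\,\gamma e_2+h\,\gamma e_3$, without the last term in the Square. Suppose $\mu$ applies the rotation $\theta$ to the slice of index $p$ in direction $e\in\{\pm e_1,\pm e_2,\pm e_3\}$, so that $\theta e=e$. Then $\mu$ sends label $\gamma$ to $\theta\gamma$ if
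\[
p=i\text{ and }\gamma e_1=e,\qquad\text{or}\qquad
p=j\text{ and }\gamma e_2=e,\qquad\text{or (Cube only)}\qquad
p=h\text{ and }\gamma e_3=e,
\]
and it fixes $\gamma$ otherwise. Each of the three equations for $\gamma$ has at most $d$ solutions and involves neither $i$ nor $j$. In the third case the face is unchanged, since $\theta\gamma e_3=e=\gamma e_3$. Finally, the rotations fixing $e_1$ are the powers of $\xi$, and those fixing $e_2$ are the powers of $\eta$.
\end{proof}

Let $S=\supp Y=\{1,\eta,\dots,\eta^{d-1}\}$. These $d$ labels lie on $d$ different faces, and exactly one of them is a top label. In contrast, $X^{-1}YX$ has support $X^{-1}S=\{\xi^{-1},\eta,\dots,\eta^{d-1}\}$, which contains no top label.

Now let $i$ be an edge or spare index, and let $j\ne i$ be a vertex or spare index. A factor $b_v$ with $j\notin J_v$ acts trivially on cluster $(i,j)$, because $c_v$ does. Lemma~\ref{lem:labels} therefore gives
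\begin{equation}
\label{eq:t}
t[i,j]=
\begin{cases}
1 & \text{if $j$ is spare,}\\
X^{-1}YX & \text{if $j\in J_v$ and $i$ is an edge at $v$,}\\
Y & \text{if $j\in J_v$ and $i$ is spare or an edge not at $v$.}
\end{cases}
\end{equation}

\subsection{Puzzle solution $\to$ Hamiltonian Path solution}

\begin{theorem}
\label{thm:backward}
If at most $k$ moves can make every face of $t(C_0)$ monochromatic, then $G$ has a Hamiltonian path.
\end{theorem}

Fix such a solution $\mu_1,\dots,\mu_\ell$ with $\ell\le k$. Write $w_\tau=\mu_\tau\cdots\mu_1$ for its effect up to \emph{time} $\tau$, and let $w=w_\ell$. Choose two distinct spare indices $i_0$ and $j_0$ that no move of the solution has. From now on, $i$ is an edge index or $i_0$, and $j$ is a vertex index or $j_0$.

Step~1 assigns a time to each vertex. Step~2 shows that the edges that are on at that time are exactly the edges at that vertex. Step~3 counts the switches.

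\subsubsection*{Step 1: assigning a time to each vertex}

In cluster $(i_0,j_0)$, the scramble $t$ acts trivially and only the outer moves of the solution act. So each of its stickers ends on its original face. The faces that meet the clusters therefore end with their colors from $C_0$, which means that
\begin{equation}
\label{eq:solved}
w[i,j]\,t[i,j]\in H\qquad\text{for all $i$ and $j$.}
\end{equation}
In particular, $w[i,j_0]\in H$ for all $i$.

\begin{lemma}
\label{lem:once}
At most $K$ moves of the solution have edge indices. Each set $J_v$ contains an index that exactly one move of the solution has.
\end{lemma}

\begin{proof}
If no move had the vertex index $j$, then $w[i_0,j]$ would lie in $H$. By \eqref{eq:t} and~\eqref{eq:solved}, so would $Y$, which is false. Hence each of the $n(K+1)$ vertex indices is used. Setting aside one move for each leaves at most $K$ moves. These include all moves with edge indices, and they cannot repeat all $K+1$ indices of $J_v$.
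\end{proof}

For each $v$, pick such an index, and let $\mu_{\tau_v}$ be the only move having it. The times $\tau_v$ are distinct.

\subsubsection*{Step 2: switching edges on and off}

\begin{definition}
Let $P_i(\tau)=w_\tau[i,j_0]$ and $F(\tau)=P_{i_0}(\tau)$, and put
\[
S_i(\tau)=P_i(\tau)^{-1}F(\tau)\,S.
\]
Edge $i$ is \emph{off} at time $\tau$ if $S_i(\tau)$ contains exactly one top label, and \emph{on} otherwise.
\end{definition}

In words, we mark the $d$ positions in $S$ and let the marks travel with the outer moves, reaching $F(\tau)S$. Edge $i$ is off when exactly one marked position of cluster $(i,j_0)$ shows the top color.

\begin{lemma}
\label{lem:switch}
Every edge $i$ is off at times $0$ and $\ell$, and only a move of index $i$ can switch it.
\end{lemma}

\begin{proof}
At times $0$ and $\ell$, both $P_i$ and $F$ lie in $H$, so $S_i$ has one top label, as $S$ does. An outer move multiplies $P_i$ and $F$ on the left by the same permutation, leaving $P_i^{-1}F$ unchanged. An inner move of the solution with index other than $i$ changes neither $P_i$ nor $F$.
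\end{proof}

\begin{lemma}
\label{lem:read}
At time $\tau_v$, an edge is on if and only if it is incident to $v$.
\end{lemma}

\begin{proof}
Let $\tau=\tau_v$, let $j\in J_v$ be the index of $\mu_\tau$, and let $r=\mu_\tau[i,j]$. By Lemma~\ref{lem:labels}, $r$ does not depend on $i$ and displaces at most $d$ labels. The move $\mu_\tau$ acts trivially on cluster $(i,j_0)$, and every other move of the solution acts identically on clusters $(i,j)$ and $(i,j_0)$. Therefore
\[
w[i,j]=w[i,j_0]\,g_i,\qquad\text{where}\qquad g_i=P_i(\tau)^{-1}\,r\,P_i(\tau).
\]
Since $w[i,j_0]\in H$, equation~\eqref{eq:solved} yields $g_i\,t[i,j]\in H$.

Suppose that $t[i,j]=Y$. Each label of $S$ is the image under $Y$ of a label on another face, so $g_i$ must displace all $d$ of them. It can displace no more, so $\supp g_i=S$. For $i=i_0$, this says that $\supp r=F(\tau)S$. Consequently,
\[
\supp g_i=P_i(\tau)^{-1}\supp r=S_i(\tau)\qquad\text{for every $i$.}
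\]

If edge $i$ is not at $v$, then $t[i,j]=Y$, so $S_i(\tau)=S$ and the edge is off. If edge $i$ is at $v$, then $t[i,j]=X^{-1}YX$ fixes every top label, so $g_i$ permutes the top labels among themselves. It cannot displace exactly one of them, so the edge is on.
\end{proof}

\subsubsection*{Step 3: counting the switches}

\begin{proof}[Proof of Theorem~\ref{thm:backward}]
Order the vertices by their times $\tau_v$. By Lemmas~\ref{lem:switch} and~\ref{lem:read}, an edge $uv$ is off at time $0$, on at times $\tau_u$ and $\tau_v$, and off at time $\ell$. So at least two moves have its index. If $u$ and $v$ are not consecutive, the edge is also off at the time of a vertex between them, so at least four moves have its index. If $N$ edges join consecutive vertices, Lemma~\ref{lem:once} then gives
\[
4m-2N\le K=4m-2(n-1).
\]
Thus $N\ge n-1$. As $G$ is simple, all $n-1$ consecutive pairs are edges, and the order is a Hamiltonian path.
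\end{proof}

\subsection{Conclusion}

If $G$ has a Hamiltonian path, Theorem~\ref{thm:forward} returns every sticker to its place with $k$ basic moves, so all six instances are ``yes'' instances. Conversely, a solution of any one of them makes the faces of $t(C_0)$ monochromatic in at most $k$ moves, so Theorem~\ref{thm:backward} gives a Hamiltonian path. Together with Lemma~\ref{lem:diameter}, this proves the theorem of~\cite{der}.

\begin{theorem}
The following six problems are NP-complete: Rubik's Square, STM Rubik's Cube, SQTM Rubik's Cube, and the Group version of each.
\end{theorem}

\section{Future work}
\label{sec:future}

Duplicating slices makes our puzzle larger than that of~\cite{der}, and most of the $k$ moves are spent on the duplicates. The reduction therefore gives no constant-factor hardness of approximation. Is a shortest solution hard to approximate within some constant factor?

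The wide turn metrics proposed in~\cite{der}, where one move rotates a block of adjacent slices containing a face, also lie outside our argument. There a move can displace stickers that do not have its index, so $(*)$ fails. It would be interesting to know whether a suitable on/off state exists for those metrics.

\begin{thebibliography}{9}

\bibitem{algorithms}
Erik D. Demaine, Martin L. Demaine, Sarah Eisenstat, Anna Lubiw, and Andrew Winslow.
\newblock Algorithms for solving Rubik's Cubes.
\newblock In \emph{Proceedings of ESA 2011}, LNCS 6942, pages 689--700, 2011. arXiv:1106.5736.

\bibitem{der}
Erik D. Demaine, Sarah Eisenstat, and Mikhail Rudoy.
\newblock Solving the Rubik's Cube optimally is NP-complete.
\newblock In \emph{Proceedings of STACS 2018}, LIPIcs 96, pages 24:1--24:13, 2018. Full version: arXiv:1706.06708.

\bibitem{gj}
Michael R. Garey and David S. Johnson.
\newblock \emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}.
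\newblock W. H. Freeman, 1979.

\bibitem{kou}
Lawrence T. Kou.
\newblock Polynomial complete consecutive information retrieval problems.
\newblock \emph{SIAM Journal on Computing}, 6(1):67--75, 1977.

\end{thebibliography}

\end{document}
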